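\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\title{tubes, Nash blow-up and the monodromy conjecture on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\ee}{\mathbf e}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zt}{Z^{\mathrm{top}}}
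\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The monodromy conjecture is false when read literally on a singular variety.
We show that if the eigenvalues are taken on the Nash blow-up, then it becomes
equivalent to the conjecture for polynomials. The same equivalence holds for
local complete intersections with their canonical sheaf, and there no blow-up
is needed. We also treat Gorenstein quotient singularities. The conjecture for
polynomials is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonconstant complex polynomial and $\Sigma$ a constructible subset
of $f^{-1}(0)$, for instance a point. Following Igusa's work on $p$-adic
integrals, Denef and Loeser attached to these data a \textit{topological} and a
\textit{motivic zeta function} \cite{DL1}, \cite{DL2}. Each divisor of a log
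resolution gives a candidate for a pole, and many of the candidates cancel.
The \textit{monodromy conjecture} restricts those which remain.

\begin{conj}\label{MC}
If $s_0$ is a pole of the zeta function of $f$ along $\Sigma$, then
$\exp(2\pi\sqrt{-1}s_0)$ is an eigenvalue of the Milnor monodromy of $f$ at
points arbitrarily close to some point of $\Sigma$.
\end{conj}

The motivic and topological forms are made precise in
Definition~\ref{def-MC}. The conjecture is known for plane curves
\cite{Loeser}, hyperplane arrangements \cite{BMT} and several other classes
(see \cite{Veys}), and for poles of order $n-1$ in $n$ variables
\cite{Esterov}.

The zeta functions make sense for a function on a singular variety $V$, and it
has been a problem to find what the conjecture should say there. Rodrigues
showed that its direct extension to normal surfaces fails \cite{Rodrigues}.
N\'emethi and Veys obtained a positive result for surfaces whose link is a
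homology sphere, under a semigroup condition \cite{NV}. Fonteyne and Veys
recently examined further natural extensions to surfaces and found
counterexamples \cite{FV}. For the \textit{intrinsic} zeta function, which is
defined by the motivic measure of $V$ itself, the statement fails already on
the quadric cone (Example~\ref{cone}).

We give an extension, in all dimensions and for arbitrary singularities, which
has no counterexample unless the original conjecture has one.

\begin{thm}[=Corollary \ref{cor-nash}]\label{intro-nash}
The following are equivalent, both in the motivic and in the topological form.
\begin{enumerate}
\item Conjecture \ref{MC} holds for all polynomials.
\item For every variety $V$ and every regular function $f$ vanishing on its
singular locus, the poles of the intrinsic zeta function of $f$ give
monodromy eigenvalues of $f$ on the Nash blow-up of $V$.
\end{enumerate}
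\end{thm}

If $V$ is Gorenstein, one usually measures discrepancies against the canonical
sheaf $\omega_V$ instead. In two cases we can then keep the eigenvalues on $V$.

\begin{thm}[=Corollary \ref{cor-lci}]\label{intro-lci}
Let $V$ be a local complete intersection or a Gorenstein surface, and let $f$
vanish on the singular locus of $V$. If Conjecture \ref{MC} holds for all
polynomials, then it holds for $f$ on $V$ with respect to $\omega_V$.
\end{thm}

Here $V$ need not be normal, and its discrepancies may be arbitrarily negative.
For quotient singularities, whose zeta functions are studied in \cite{LMVV},
the function need not vanish on the singular locus.

\begin{thm}[=Theorem \ref{thm-quot}]\label{intro-quot}
Let $G\subset\SL_n(\CC)$ be a finite group and $f\neq0$ an invariant polynomial
with $f(0)=0$. If the motivic form of Conjecture \ref{MC} holds for all
polynomials, then every pole of the topological zeta function of $f$ at the
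origin of $\CC^n/G$ gives a monodromy eigenvalue of $f$ on $\CC^n$ at points
arbitrarily close to $0$.
\end{thm}

The first two theorems rest on one construction. Suppose that $V$ is the
hypersurface $g=0$ in a variety $W$. For a large integer $k$ and a much larger
prime $\ell$, we consider the function
\[
F=f^{\ell-2k}\,g\,(g-f^k)
\]
on $W$. The arcs with $\ord g\ge k\ord f$ form a thin tube around $V$. We show
that this tube contributes a rescaled copy of the zeta function of $f|_V$ to
that of $F$, and a rescaled copy of its monodromy to that of $F$. The prime
$\ell$ separates these copies from all the other contributions. Repeating the
step, we arrive at an affine space.

The function $F$ is a deformation of $f^{\ell-2k}g^2$ by a term of high order.
Such deformations are classical: see Siersma \cite{Siersma} for the monodromy
of the series of Iomdin and L\^e, and \cite{ACLM}, \cite{AGGL} for zeta
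functions of superisolated and L\^e--Yomdin singularities. The nearest
reduction theorem that I know is Musta\c t\u a's \cite{Mustata}, which passes
from ideals to functions, on smooth varieties, for the Bernstein--Sato form of
the conjecture.

\begin{rem}
\begin{enumerate}
\item These theorems are reductions. They do not prove Conjecture \ref{MC} in
any new case. Their proofs turn a counterexample on a singular variety into
an explicit polynomial counterexample.
\item I do not know whether Theorem \ref{intro-lci} extends to all Gorenstein
varieties. For these we obtain the eigenvalues only on the Nash blow-up.
\end{enumerate}
\end{rem}

\subsection*{Contents}

Section 2 fixes the definitions and recalls the facts that we use. In Section 3
we compute the zeta function and the monodromy of $F$ and deduce the theorems.
Section 4 contains two algebraic lemmas needed along the way.

\subsection*{Conventions and Notations}

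\begin{itemize}
\item Schemes are separated and of finite type over $\CC$. A variety is a
reduced scheme of pure dimension.
\item For a function $f$ on $V$, we put $V_f:=V\setminus f^{-1}(0)$.
\item We put $\ee(r):=\exp(2\pi\sqrt{-1}\,r)$.
\item $\LL$ is the class of $\A^1$, and $\MM$ is the Grothendieck ring of
varieties with $\LL$ and all $\LL^j-1$, $j\ge1$, inverted.
\end{itemize}

\section{Zeta functions and monodromy; review}

\subsection{Zeta functions of triples}

\begin{defn}
A \textit{triple} $(V,f,\cK)$ of dimension $n$ consists of a scheme $V$, a
regular function $f$ such that $V_f$ is smooth of pure dimension $n$, and an
invertible sheaf $\cK$ on $V$ together with an isomorphism
$\cK|_{V_f}\cong\Omega^n_{V_f}$.
\end{defn}

If $V$ is smooth and $\cK$ is not mentioned, we take $\cK=\Omega_V^n$. A nowhere
vanishing $n$-form $\omega$ on $V_f$ defines a triple with $\cK=\cO_V\omega$,
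which we write as $(V,f,\omega)$.

A \textit{resolution} of a triple is a proper morphism $\pi:Y\to V$ such that
$Y$ is smooth and $\pi^{-1}(V_f)$ is dense in $Y$ and maps isomorphically onto
$V_f$. We use the same letter for a function and its pull-back. Write
\[
\operatorname{div}_Y f=\sum_i N_iE_i,\qquad
\Omega_Y^n=\pi^*\cK\otimes\cO_Y(K),\qquad K=\sum_i(\nu_i-1)E_i,
\]
where $N_i>0$ and $\nu_i\in\ZZ$. Let $\mu_Y$ be the motivic measure on the arcs
of $Y$, normalized so that the arcs through a point have measure $\LL^{-n}$.

\begin{defn}
For a constructible subset $\Sigma\subset f^{-1}(0)$, the \textit{motivic zeta
function} is
\[
Z_\Sigma(V,f;T):=\int T^{\ord f}\,\LL^{-\ord K}\,d\mu_Y\in\MM[[T]],
\]
the integral being taken over the arcs with origin in $\pi^{-1}(\Sigma)$.
\end{defn}

Each coefficient is a finite sum of measures of cylinders times powers of
$\LL$. By the change of variables formula \cite{DL3}, the series is independent
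of $\pi$. Suppose that $\pi$ is a \textit{log resolution}, that is, $\sum E_i$
has simple normal crossings. With
$E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$, we have
\begin{equation}\label{formula}
Z_\Sigma(V,f;T)=\LL^{-n}\sum_I[E_I^\circ\cap\pi^{-1}\Sigma]
\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}.
\end{equation}
The \textit{topological zeta function} is
\begin{equation}\label{formula-top}
\Zt_\Sigma(V,f;s):=\sum_I\chi(E_I^\circ\cap\pi^{-1}\Sigma)
\prod_{i\in I}\frac1{N_is+\nu_i}.
\end{equation}
For a real number $q>1$, let $P_q:\MM\to\RR$ be the homomorphism which
evaluates the Hodge--Deligne polynomial at $(\sqrt q,\sqrt q)$. Then
$P_q(\LL)=q$, and \eqref{formula} gives
\begin{equation}\label{limit}
\Zt_\Sigma(V,f;s)=\lim_{q\to1}(P_qZ_\Sigma)(V,f;q^{-s}),
\end{equation}
locally uniformly in $s$ outside the points $-\nu_i/N_i$.

\subsection{Monodromy}

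Let $\psi_f$ be the complex of nearby cycles of the constant sheaf $\CC$ on
$V_f$. Its stalks compute the cohomology of the Milnor fibers. It is the direct
sum of the generalized eigencomplexes $\psi_{f,\lambda}$ of the monodromy, where
$\lambda$ runs over the roots of unity (see \cite{Dimca}). Let
$S_\lambda(V,f)$ be the closure of the set of points at which
$\psi_{f,\lambda}$ has a nonzero stalk, and let $m_\lambda(V,f)$ be the
constructible function giving the Euler characteristic of the stalk. We put
\[
\Lambda_\Sigma(V,f):=\{\lambda\mid S_\lambda(V,f)\cap\Sigma\neq\emptyset\}.
\]
The next lemma is due to A'Campo \cite{AC} and Denef \cite{Denef} for smooth
$V$. The usual proofs need only the smoothness of $V_f$.

\begin{lem}\label{lem-mon}
\begin{enumerate}
\item $S_\lambda(V,f)$ is the closure of the set where $m_\lambda(V,f)\ne0$.
\item For a resolution $\pi:Y\to V$ and $x\in f^{-1}(0)$,
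\[
m_\lambda(V,f)(x)=\int_{\pi^{-1}(x)}m_\lambda(Y,f)\,d\chi .
\]
\item On a log resolution, an eigenvalue $\lambda$ at a point of $E_I^\circ$
satisfies $\lambda^{N_i}=1$ for all $i\in I$. The value of $m_\lambda(Y,f)$
there is $1$ if $I=\{i\}$ and $\lambda^{N_i}=1$, and is $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V_f$ is smooth, $\psi_{f,\lambda}[n-1]$ is perverse. At a general point
of a component of its support, its stalk is therefore concentrated in one
degree. This gives (1). Nearby cycles commute with proper direct images, which
gives (2). Finally, (3) is the computation for a monomial.
\end{proof}

\subsection{The conjecture for triples}

Let $\Lambda$ be a set of roots of unity. We say that $Z\in\MM[[T]]$
\textit{has poles in} $\Lambda$ if it becomes a polynomial after multiplication
by finitely many binomials
\[
1-\LL^{-a}T^b,\qquad a\in\ZZ,\quad b\in\ZZ_{>0},\quad \ee(-a/b)\in\Lambda.
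\]

\begin{defn}\label{def-MC}
A triple satisfies the \textit{motivic conjecture along} $\Sigma$ if
$Z_\Sigma(V,f;T)$ has poles in $\Lambda_\Sigma(V,f)$. It satisfies the
\textit{topological conjecture along} $\Sigma$ if
$\ee(s_0)\in\Lambda_\Sigma(V,f)$ for every pole $s_0$ of $\Zt_\Sigma(V,f;s)$.
When $\Sigma$ is not mentioned, all $\Sigma$ are meant.
\end{defn}

Conjecture \ref{MC} is the case $V=\A^n$. Since $\Zt_\Sigma$ is an integral
linear combination of the functions $\Zt_{\{x\}}$, $x\in\Sigma$, its topological
form is the usual local conjecture at a point. Below, `the conjecture' means
either form, the same one in the hypothesis and in the conclusion.

\begin{rem}\label{rem-red}
The following are clear from the definitions.
\begin{enumerate}
\item Nothing changes if $V$ is replaced by the closure of $V_f$, and $\Sigma$
by its intersection with this closure. Nor does anything change if $V$ is
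replaced by an open neighborhood of $\Sigma$.
\item If the conjecture holds along each member of a finite constructible
partition of $\Sigma$, then it holds along $\Sigma$.
\item Replacing $\omega$ by $f^c\omega$, $c\in\ZZ$, replaces $T$ by $\LL^{-c}T$
and $s$ by $s+c$. This does not affect the conjecture for $(V,f,\omega)$.
\end{enumerate}
\end{rem}

\subsection{The intrinsic zeta function}\label{subsec-nash}

Let $V$ be a variety of dimension $n$ and $f$ a function vanishing on its
singular locus. Let $\rho:\hat V\to V$ be the Nash blow-up and $\cN$ the
tautological locally free quotient of $\rho^*\Omega_V^1$ of rank $n$. Then
$\hat V_f=V_f$, and $(\hat V,f,\det\cN)$ is a triple. We call its zeta functions
along $\rho^{-1}(\Sigma)$ the \textit{intrinsic zeta functions} of $f$ along
$\Sigma$. The numbers $\nu_i-1$ are now the Mather discrepancies \cite{dFEI}.
By the change of variables formula, the intrinsic motivic zeta function maps to
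$\int T^{\ord f}d\mu_V$ in the completed Grothendieck ring, where $\mu_V$ is the
measure of \cite{DL3} on the arcs of $V$ with origin in $\Sigma$.

\begin{expl}\label{cone}
Let $V=\CC^2/\{\pm1\}$, $f=xy^5$ and $\Sigma=\{0\}$. The Nash blow-up is the
minimal resolution. Its exceptional curve has $(N,\nu)=(3,2)$ and meets two
curves with $(N,\nu)=(1,1)$ and $(5,1)$. So the intrinsic topological zeta
function is
\[
\frac{6s+2}{(3s+2)(s+1)(5s+1)},
\]
and $-2/3$ is a pole. Every eigenvalue of $f$ at a point of $V$ is a fifth root
of unity. On $\hat V$, the number $\ee(-2/3)$ is an eigenvalue at the general
point of the exceptional curve.
\end{expl}

\section{Tubes}

\subsection{The tube around a hypersurface}\label{subsec-tube}

Let $(W,f,\cK)$ be a triple of dimension $n$. Let $g$ be a regular function on
$W$ with zero scheme $V$, and assume that $dg$ vanishes nowhere on $V_f$. The
residue $\eta\mapsto\eta/dg$ makes $(V,f,\cK|_V)$ a triple of dimension $n-1$.
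We fix a constructible subset $\Sigma\subset V\cap f^{-1}(0)$. Components of $W$
which do not meet $f^{-1}(0)$ play no role, and we discard them.

Choose a resolution $\pi:Y\to W$ such that $E:=\sum E_i$ and the closure $H$ of
$V_f$ in $Y$ together form a simple normal crossing divisor. Two components of
$H$ could meet only inside $E$, which normal crossing forbids. So $H$ is smooth,
and $H\to V$ is a log resolution. Write
\[
\operatorname{div}f=\sum N_iE_i,\qquad
\operatorname{div}g=H+\sum M_iE_i,\qquad K=\sum(\kappa_i-1)E_i .
\]
By adjunction, the components of $E_i\cap H$ have the numerical data
\begin{equation}\label{adjunction}
(N_i,\nu_i),\qquad \nu_i:=\kappa_i-M_i,
\end{equation}
for the triple $(V,f,\cK|_V)$.

Choose first an integer $k\ge1$ and then a prime $\ell>2k$ so that for all $i$,
\begin{equation}\label{choice}
b_i:=kN_i-M_i>0,\qquad 2b_i<\ell,\qquad 0<\nu_i+kN_i<\ell .
\end{equation}
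We define regular functions on $W$ by
\[
F:=f^{\ell-2k}g(g-f^k),\qquad F_0:=f^{\ell-2k}g^2 .
\]
Both $(W,F,\cK)$ and $(W,F_0,\cK)$ are triples. In terms of the rational
function $z:=g/f^k$, we have
\[
F=f^\ell z(z-1),\qquad F_0=f^\ell z^2,\qquad
\operatorname{div}z=H-\sum b_iE_i.
\]
The order of $F$ and of $F_0$ along $E_i$ is
\begin{equation}\label{ai}
a_i:=\ell N_i-2b_i>0,
\end{equation}
which is prime to $\ell$ by \eqref{choice}. Note that $\pi$ is a resolution for
both triples, and a log resolution for the second.

\begin{prop}\label{prop-zeta}
We have
\[
Z_\Sigma(W,F;T)=Z_\Sigma(W,F_0;T)+c(T)\,Z_\Sigma(V,f;\LL^{-k}T^\ell),
\]
where
\[
c(T)=-\LL^{-1}\frac{(1-T)^2(1-\LL^{-2}T^2)}{(1-\LL^{-1}T)^2(1-\LL^{-1}T^2)}.
\]
Consequently,
\[
\Zt_\Sigma(W,F;s)=\Zt_\Sigma(W,F_0;s)
-\frac{2s^2}{(s+1)(2s+1)}\,\Zt_\Sigma(V,f;\ell s+k).
\]
\end{prop}

\begin{proof}
We compute $Z_\Sigma(W,F;T)-Z_\Sigma(W,F_0;T)$ on $Y$. On an arc with
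$\ord z<0$, the functions $F$ and $F_0$ have the same order. So only the arcs
with $\ord z\ge0$ contribute. Since $\pi^{-1}(\Sigma)\subset E$ and all $b_i$
are positive, these have their origin on $H$.

Near a point of $H\cap E_I^\circ$, $I\ne\emptyset$, choose local equations $x_i$
of $E_i$, $i\in I$, and put $x^b:=\prod x_i^{b_i}$. Then $y:=x^bz$ is a local
equation of $H$. Complete $(x,y)$ to \'etale coordinates $(x,y,w)$ on $Y$; then
$(x,w)$ are \'etale coordinates on $H$. We may partition
$H\cap\pi^{-1}(\Sigma)$ into locally closed sets $S$, each lying in one
$E_I^\circ$ and in one such chart. An arc of $Y$ with origin in $S$ is then a
pair of an arc $\gamma$ of $H$ with origin in $S$ and a series
$y(t)\in t\CC[[t]]$.

Fix the orders $n_i\ge1$ of the $x_i$ along $\gamma$, and put
$\beta:=\sum b_in_i\ge1$. The arcs with $\ord z\ge0$ over $\gamma$ are given by
$y(t)=x(t)^bz(t)$ with $z(t)\in\CC[[t]]$ arbitrary. This substitution multiplies
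the measure by $\LL^{-\beta}$. Hence integration over $y(t)$ gives
\[
T^{\ell\sum N_in_i}\;\LL^{-\sum(\kappa_i-1+b_i)n_i}
\int_{\CC[[t]]}\bigl(T^{\ord z(z-1)}-T^{2\ord z}\bigr)\,dz .
\]
By \eqref{adjunction}, $\kappa_i+b_i=\nu_i+kN_i$. So the factor before the
integral is the integrand of $Z_\Sigma(V,f;\LL^{-k}T^\ell)$ at $\gamma$. With
$u:=\LL^{-1}$, the integral equals
\[
1-2u+\frac{2(1-u)uT}{1-uT}-\frac{1-u}{1-uT^2}
=-\frac{u(1-T)^2(1+uT)}{(1-uT)(1-uT^2)}=c(T).
\]
Integrating over $\gamma$ proves the first formula. The second follows by
\eqref{limit}.
\end{proof}

\begin{prop}\label{prop-mon}
Let $\lambda$ be a root of unity whose order is divisible by $\ell$. In an
analytic neighborhood of $f^{-1}(0)$ in $W$, we have
\[
m_\lambda(W,F)=-m_{\lambda^\ell}(V,f),
\]
both functions being extended by zero. In particular, if
$\lambda\in\Lambda_\Sigma(W,F)$, then $\lambda^\ell\in\Lambda_\Sigma(V,f)$.
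\end{prop}

\begin{proof}
Let $p\in E_I^\circ$, $I\ne\emptyset$. We claim that
\begin{equation}\label{pointwise}
m_\lambda(Y,F)(p)=-m_{\lambda^\ell}(H,f)(p).
\end{equation}

If $p\notin H$, then $F$ is a unit times $\prod x_i^{a_i}$ near $p$. Since
$\ell\nmid a_i$, both sides vanish by Lemma \ref{lem-mon}(3).

Suppose that $p\in H$. We can choose analytic coordinates $(x,y,w)$ at $p$ with
$f=\prod x_i^{N_i}$ and $y=x^bz$. Then $F=x^ay(y-x^b)$. This polynomial is
weighted homogeneous with positive weights, so its Milnor fibration is
equivalent to its global fibration over $\CC^*$. Omitting $w$, the fiber over
$1$ is
\[
X=\Bigl\{(x,z)\in(\CC^*)^I\times(\CC\setminus\{0,1\})\Bigm|
z(z-1)\prod x_i^{\ell N_i}=1\Bigr\}.
\]
Fix $j\in I$. The monodromy is realized by multiplying $x_j$ by
$\ee(1/\ell N_j)$ and fixing $z$ and the other $x_i$. This generates a free
action of a cyclic group of order $\ell N_j$, with quotient
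$(\CC^*)^{|I|-1}\times(\CC\setminus\{0,1\})$. For a free action, the part of the
cohomology belonging to each character has the Euler characteristic of the
quotient. Hence $m_\lambda(Y,F)(p)$ is $-1$ if $I=\{j\}$ and
$\lambda^{\ell N_j}=1$, and is $0$ otherwise. Comparing with
Lemma \ref{lem-mon}(3) for $H$, we get \eqref{pointwise}.

By Lemma \ref{lem-mon}(2), the asserted equality now holds on $f^{-1}(0)$. The
local equations above also show that, near $E$ and outside $E$, the divisor of
$F$ is smooth and reduced. There $m_\lambda(Y,F)=0$, because $\lambda\ne1$.
Since $\pi$ is proper, the equality holds in a neighborhood of $f^{-1}(0)$. The
last assertion follows from Lemma \ref{lem-mon}(1).
\end{proof}

\begin{cor}\label{cor-step}
If $(W,F,\cK)$ satisfies the conjecture along $\Sigma$, then so does
$(V,f,\cK|_V)$.
\end{cor}

\begin{proof}
Let $\Lambda'$ be the set of roots of unity of order prime to $\ell$, and
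$\Lambda''$ the set of all the others. By \eqref{choice},
\begin{equation}\label{order}
\ee\Bigl(-\frac{\nu_i+kN_i}{\ell N_i}\Bigr)\in\Lambda''\quad\text{for all }i .
\end{equation}

The topological form. Let $\sigma=-\nu_i/N_i$ be a pole of $\Zt_\Sigma(V,f;s)$,
and put $s_0:=(\sigma-k)/\ell$. By \eqref{order}, the denominator of $s_0$ is
divisible by $\ell$. So $s_0$ is none of $0$, $-1$, $-1/2$ and $-\kappa_j/a_j$.
In particular it is not a pole of $\Zt_\Sigma(W,F_0;s)$. By
Proposition \ref{prop-zeta}, it is a pole of $\Zt_\Sigma(W,F;s)$. Hence
$\ee(s_0)\in\Lambda_\Sigma(W,F)$, and Proposition \ref{prop-mon} gives
$\ee(\sigma)=\ee(s_0)^\ell\in\Lambda_\Sigma(V,f)$.

The motivic form. Put $\tilde Z(T):=Z_\Sigma(V,f;\LL^{-k}T^\ell)$. By
\eqref{formula} and \eqref{ai}, $Z_\Sigma(W,F_0;T)$ has poles in $\Lambda'$. The
binomials in the numerator of $c(T)$ correspond to $1\in\Lambda'$. So the
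hypothesis and Proposition \ref{prop-zeta} show that $\tilde Z$ has poles in
$\Lambda_\Sigma(W,F)\cup\Lambda'$. By \eqref{formula} and \eqref{order}, it also
has poles in $\Lambda''$. By Lemma \ref{lem-poles}, it has poles in
$\Lambda_\Sigma(W,F)\cap\Lambda''$.

Now put $S:=\LL^{-k}T^\ell$. A binomial $1-\LL^{-a}T^b$ divides
\[
1-\LL^{-a\ell}T^{b\ell}=1-\LL^{-(a\ell-kb)}S^b,
\]
and $\ee(-(a\ell-kb)/b)=\ee(-a/b)^\ell$. Hence $Z_\Sigma(V,f;S)$ has poles in
the set of $\ell$-th powers of the elements of
$\Lambda_\Sigma(W,F)\cap\Lambda''$. This set lies in $\Lambda_\Sigma(V,f)$ by
Proposition \ref{prop-mon}.
\end{proof}

\subsection{Main theorem}

\begin{defn}
A triple $(V,f,\cK)$ is \textit{locally stably parallelizable} if $V$ is covered
by affine open subsets $V'$ such that $\Omega^1_{V'_f}$ is stably free.
\end{defn}

This is a condition on a vector bundle over the smooth part $V_f$ only.

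\begin{thm}\label{main}
If the conjecture holds for all polynomials, then it holds for every locally
stably parallelizable triple.
\end{thm}

We derive the consequences before giving the proof.

\begin{cor}\label{cor-nash}
The conjecture holds for all polynomials if and only if it holds for
$(\hat V,f,\det\cN)$ for every variety $V$ and every $f$ vanishing on the
singular locus of $V$. In that case it also holds for
$(\hat V,f,\rho^*\omega_V)$ when $V$ is Gorenstein.
\end{cor}

\begin{proof}
The bundle $\cN$ is locally free on $\hat V$ and restricts to $\Omega^1_{V_f}$.
So Theorem \ref{main} applies to both triples. For the converse, take $V=\A^n$.
\end{proof}

\begin{cor}\label{cor-lci}
Let $V$ be a local complete intersection variety or a Gorenstein surface, and
let $f$ vanish on its singular locus. If the conjecture holds for all
polynomials, then it holds for $(V,f,\omega_V)$.
\end{cor}

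\begin{proof}
In the first case, embed a small affine open subset $V'$ in an affine space so
that its conormal sheaf is free. The conormal sequence is split exact over
$V'_f$. So $\Omega^1_{V'_f}$ is stably free.

In the second case, let $x\in f^{-1}(0)$. The ring $\cO_{V,x}[1/f]$ is regular
of dimension at most one. Over such a ring a projective module with trivial
determinant is free. This applies to $\Omega^1$, because $\omega_V$ is trivial
near $x$. A basis extends over $V'_f$ for some neighborhood $V'$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{rem-red}, we may assume that $V$ is affine and is the closure of
$V_f$, that $\cK=\cO_V\omega$, and that $\Omega^1_{V_f}$ is stably free. Take an
embedding $V\subset\A^d$, an extension of $f$ to a polynomial, and polynomials
$g_1,\dots,g_r$ as in Lemma \ref{lem-ci}. For $0\le j\le r$, put
\[
W_j:=\{g_1=\dots=g_j=0\}\subset\A^d,\qquad
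\eta_j:=\frac{dy_1\wedge\dots\wedge dy_d}{dg_1\wedge\dots\wedge dg_j}.
\]
Then $(W_j,h,\eta_j)$ is a triple for every polynomial $h$ divisible by $f$.

Put $f_r:=f$. Suppose that a nonzero polynomial $f_j$ divisible by $f$ is given,
with $j\ge1$. Apply the construction of Subsection \ref{subsec-tube} to the
triple $(W_{j-1},f_j,\eta_{j-1})$ and the function $g_j$. It gives numbers
$k_j$, $\ell_j$ and the polynomial
\[
f_{j-1}:=f_j^{\,\ell_j-2k_j}\,g_j\,(g_j-f_j^{\,k_j}),
\]
which is divisible by $f$, and nonzero if $k_j$ is large. By
Corollary \ref{cor-step}, the conjecture for $(W_{j-1},f_{j-1},\eta_{j-1})$
along $\Sigma$ implies the conjecture for $(W_j,f_j,\eta_j)$ along $\Sigma$.

The triple $(W_0,f_0,\eta_0)$ is a polynomial on $\A^d$ with the standard form,
and so satisfies the conjecture by hypothesis. Therefore $(W_r,f,\eta_r)$
satisfies it along $\Sigma$. Since $(W_r)_f=V_f$ and $\eta_r$ is a constant
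multiple of $f^c\omega$, Remark \ref{rem-red} completes the proof.
\end{proof}

\begin{rem}
The proof uses a single polynomial $f_0$ for each affine piece, and does not
change $\Sigma$. Thus the conjecture for polynomials at a point implies the
conjecture for these triples at a point.
\end{rem}

\subsection{Quotient singularities}

Let $G\subset\SL_n(\CC)$ be a finite group, $V:=\CC^n/G$, and $f\neq0$ an
invariant polynomial with $f(0)=0$. We no longer assume that $V_f$ is smooth.
Take a log resolution $Y\to V$ of $f$, and let the $E_i$ be the components of
$\operatorname{div}f$ together with the exceptional divisors. Define $N_i\ge0$
as before and $\nu_i\ge1$ by $K_{Y/V}=\sum(\nu_i-1)E_i$. Let $Z(T)$ and $\Zt(s)$
be given by \eqref{formula} and \eqref{formula-top} with $\Sigma=\{0\}$. Then
\eqref{limit} still holds.

For $\gamma\in G$ of order $m$, choose coordinates in which $\gamma$ is diagonal
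with entries $\ee(e_i/m)$, $1\le e_i\le m$. Then
\[
f_\gamma(\tau,y):=f(\tau^{e_1/m}y_1,\dots,\tau^{e_n/m}y_n)
\]
is a polynomial in $\tau$ and $y$. It is invariant under the action of the
centralizer $C(\gamma)$ on $y$. Let $B_{\gamma,j}$ be the variety of those
$y\in(\CC[t]/t^{j+1})^n$ with $\ord f_\gamma(t,y)=j$, and put
\[
Z_\gamma(S):=\sum_{j\ge1}[B_{\gamma,j}/C(\gamma)]\,\LL^{-n(j+1)}S^j .
\]
We use the decomposition of the arcs of $V$ into twisted arcs, due to Denef and
Loeser \cite{DL4} and, for general orbifolds, to Yasuda
\cite[Th.~1.3]{Yasuda}. Applied to the arcs at the origin with $\ord f=j$, it
gives
\begin{equation}\label{mckay}
P_qZ(S)=\sum_\gamma q^{w(\gamma)}P_qZ_\gamma(S).
\end{equation}
Here $\gamma$ runs over representatives of the conjugacy classes, and
$w(\gamma)$ is an integer depending only on $\gamma$.

\begin{thm}\label{thm-quot}
Suppose that the motivic conjecture holds for all polynomials. If $s_0$ is a
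pole of $\Zt(s)$, then $\ee(s_0)\in\Lambda_{\{0\}}(\CC^n,f)$.
\end{thm}

\begin{proof}
Write $s_0=-\alpha$ with $\alpha>0$. Take a closed disc around $s_0$ containing
no other point $-\nu_i/N_i$. For $q$ close to $1$, the function $P_qZ(q^{-s})$
has no pole in this disc except possibly $s_0$. It converges to $\Zt(s)$
uniformly on the boundary. By Cauchy's formula, it has a pole at $s_0$ for some
$q>1$, which we fix. By \eqref{mckay}, there is a $\gamma$ such that
$P_qZ_\gamma(S)$ has a pole at $S=q^\alpha$. (That these series are rational is
seen in the next step.)

Consider the smooth variety
\[
X:=(\A^1\times\A^n\times\GL_n)/C(\gamma),
\]
where $C(\gamma)$ fixes the coordinate $\tau$ of $\A^1$ and acts on $\GL_n$ by
translations. Both $\tau$ and $f_\gamma$ are functions on $X$. Put
$\Sigma:=\{\tau=0\}$ and
\[
\Phi(S,U):=P_q\int S^{\ord f_\gamma}U^{\ord\tau}\,d\mu_X,
\]
where the arcs have origin in $\Sigma$. Take a log resolution $X'\to X$ of
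$\tau f_\gamma$. Let $A_i$ and $B_i$ be the orders of $f_\gamma$ and $\tau$
along its divisors, and $\kappa_i$ their log discrepancies. As in
\eqref{formula}, $\Phi$ is a rational function whose denominator is a product of
factors $1-q^{-\kappa_i}S^{A_i}U^{B_i}$.

We claim that the coefficient of $U$ in $\Phi$ is a nonzero constant times
$P_qZ_\gamma(S)$. The jet schemes of $X$ are the quotients of those of
$\A^1\times\A^n\times\GL_n$ by $C(\gamma)$. A $j$-jet with $\ord\tau=1$ is in a
unique way a reparametrization of one with $\tau=t$. So the $j$-jets of $X$ with
$\ord\tau=1$ and $\ord f_\gamma=j$ form the variety
\[
\CC^*\times\A^{j-1}\times\bigl(B_{\gamma,j}\times\GL_n(\CC[t]/t^{j+1})\bigr)/C(\gamma).
\]
The group $\GL_n(\CC[t]/t^{j+1})$ is connected, so translations act trivially on
its cohomology. The claim follows, with the constant
$(q-1)q^{-2-n^2}P_q[\GL_n]$.

The factors of the denominator with $B_i>0$ are invertible as power series in
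$U$. So the claim shows that $\Phi$ has a pole along the line $S=q^\alpha$. Near
all but finitely many points of this line, $\Phi$ is a negative power of
$S-q^\alpha$ times a unit. Hence for every large prime $\ell$, the function
$\Phi(T^\ell,T)$ has a pole at $T=q^{\alpha/\ell}$. Take such an $\ell$ larger
than all the $B_i$ and the numerator of $\alpha$. With $F:=\tau f_\gamma^\ell$,
we have
\[
\Phi(T^\ell,T)=P_qZ_\Sigma(X,F;T).
\]
By Theorem \ref{main}, the motivic conjecture holds on the smooth variety $X$.
Therefore $\lambda:=\ee(-\alpha/\ell)$ belongs to $\Lambda_\Sigma(X,F)$.

The order of $\lambda$ is divisible by $\ell$. Through every point of $X'$ over
$\Sigma$ there passes a divisor with $B_i>0$, and its multiplicity
$\ell A_i+B_i$ in $F$ is prime to $\ell$. By Lemma \ref{lem-mon},
$m_\lambda(X,F)$ vanishes on $\Sigma$. So $\lambda$ is an eigenvalue of $F$ at a
sequence of points with $\tau\ne0$ which converges to a point of $\Sigma$. Lift
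it to a convergent sequence in $\A^1\times\A^n\times\GL_n$.

Near each of these points we can use the coordinates $x_i=\tau^{e_i/m}y_i$, in
which $F$ is a unit times $f(x)^\ell$. Its Milnor fiber is then homotopic to
$\ell$ copies of that of $f$, permuted cyclically by the monodromy. So
$\lambda^\ell=\ee(s_0)$ is an eigenvalue of $f$ at the point $x$. Since $y$ is
bounded, $\tau\to0$ and all $e_i>0$, these points $x$ tend to $0$.
\end{proof}

\section{General results on series and embeddings}

\subsection{Poles of series}

The ring $\MM$ is not a domain, so the following lemma is needed in place of
unique factorization.

\begin{lem}\label{lem-poles}
If $Z\in\MM[[T]]$ has poles in $\Lambda_1$ and has poles in $\Lambda_2$, then it
has poles in $\Lambda_1\cap\Lambda_2$.
\end{lem}

\begin{proof}
Two binomials $1-\LL^{-a}T^b$ and $1-\LL^{-a'}T^{b'}$ with $a/b\ne a'/b'$
generate the unit ideal of $\MM[T]$. Indeed, modulo this ideal we have
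$\LL^{ab'}\equiv T^{bb'}\equiv\LL^{a'b}$, and $\LL^{ab'}-\LL^{a'b}$ is a unit of
$\MM$.

For $i=1,2$, choose products of binomials $C_i$ and $D_i$ such that $C_iD_iZ$ is
a polynomial, where the factors of $C_i$ correspond to
$\Lambda_1\cap\Lambda_2$ and those of $D_i$ to the rest of $\Lambda_i$. By the
above, $D_1$ and $D_2$ generate the unit ideal. Hence $C_1C_2Z$ is a polynomial.
\end{proof}

\subsection{Embeddings as complete intersections}

It is well known that a smooth affine variety with stably free cotangent bundle
can be embedded as a complete intersection. We need an embedding which extends
to $V$ and induces a prescribed form.

\begin{lem}\label{lem-ci}
Let $(V,f,\omega)$ be a triple of dimension $n$ such that $V$ is an affine
variety, $V_f$ is dense and $\Omega^1_{V_f}$ is stably free. Then there are a
closed embedding $V\subset\A^d$, an extension of $f$ to a polynomial, and
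polynomials $g_1,\dots,g_r$, $r=d-n$, such that:
\begin{enumerate}
\item for every $j$, the subscheme $g_1=\dots=g_j=0$ of $\A^d_f$ is smooth of
codimension $j$;
\item for $j=r$, this subscheme is $V_f$;
\item the form $dy_1\wedge\dots\wedge dy_d/(dg_1\wedge\dots\wedge dg_r)$ on
$V_f$ is a nonzero constant times $f^c\omega$ for some $c\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any closed embedding and any extension of $f$. Let $R$ be the
coordinate ring of $\A^d_f$ and $J\subset R$ the ideal of $V_f$. We will
repeatedly add a coordinate which vanishes on $V$, keeping the notation $d$,
$R$, $J$ for the new embedding.

The conormal sequence shows that $J/J^2$ is stably free. A new coordinate adds a
free summand to it, so we may assume that it is free. Let $h_1,\dots,h_e\in J$
lift a basis. By Nakayama's lemma there is an $\varepsilon\in1+J$ with
$\varepsilon J\subset(h_1,\dots,h_e)$. With a new coordinate $w$, we have
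\[
\bigl(h_1,\dots,h_e,\ (1+w)\varepsilon-1\bigr)=(J,w)\quad\text{in }R[w].
\]
Indeed, $\varepsilon$ is invertible modulo the left side, which therefore
contains $J$, and then also $w$. The other inclusion is clear. So we may assume
that $J$ is generated by $d-n$ elements.

These generators define a nowhere vanishing residue form $\eta$ on $V_f$. Write
$\eta=v\omega$, and lift the unit $v$ to $\tilde v\in R$. Add a coordinate $w'$
and the equation $\tilde vw'=0$. We have $(J,\tilde vw')=(J,w')$, and the new
residue form is $\pm\eta/v=\pm\omega$. Multiplying the equations by a power of
$f$, we obtain polynomials which satisfy (2) and (3).

Finally, replace $g_1,\dots,g_r$ by general linear combinations with constant
coefficients. This preserves (2) and (3). Condition (1) holds along $V_f$
because the $dg_i$ are independent there. It holds on $\A^d_f\setminus V_f$ by
Bertini's theorem.
\end{proof}

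\end{document}
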